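\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}

\title[An elementary proof of low regularity bounds for mKdV]
{An elementary proof of low regularity \textit{a priori} bounds for
the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof that real Schwartz solutions
  of the mKdV equation
  $\partial_t u+\partial_x^3u\pm\partial_xu^3=0$ obey
  $H^s(\R)$ bounds, uniformly in time, for $-\frac12<s<\frac12$.
  This contains the theorem of Christ-Holmer-Tataru for
  $-\frac18<s<\frac14$. The proof uses no dispersive estimates,
  scattering theory or operator traces. It rests on the classical
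  substitution $\sqrt2\,u=\theta_x+N\sin\theta$ (with $\sinh$ in the
  defocusing case), which is inverted by a contraction in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real solutions of the modified Korteweg-de Vries
(mKdV) equation on the line,
\begin{equation}\label{E:mKdV}
  \partial_tu+\partial_x^3u+\sigma\,\partial_xu^3=0,\qquad u(0)=u_0,
\end{equation}
where $\sigma=1$ (focusing) or $\sigma=-1$ (defocusing). The symmetry
$u(x,t)\mapsto\lambda u(\lambda x,\lambda^3t)$ makes $s=-\frac12$ the
critical Sobolev index. Kenig-Ponce-Vega \cite{KPV1} solved
\eqref{E:mKdV} locally in $H^s$ for $s\geq\frac14$ by iteration, and
below this index the solution map is no longer uniformly continuous
on bounded sets \cite{KPV2,CCT}. Christ-Holmer-Tataru \cite{CHT}
showed that \emph{a priori} bounds nevertheless persist for
$-\frac18<s<\frac14$, with a constant depending on the length of the
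time interval and on the size of the data. Their proof combines
short-time $U^2$ and $V^2$ spaces, a trilinear estimate and a modified
energy.

Complete integrability later gave bounds which are uniform in time
and reach all the way to $s>-\frac12$. Koch-Tataru \cite{KT} obtained
them from a multilinear expansion of the transmission coefficient.
Killip-Vi\c{s}an-Zhang \cite{KVZ} obtained them from a perturbation
determinant, which is defined by a series of operator traces,
estimated in the Hilbert-Schmidt class, and shown to be conserved by
matching terms of the series. The latter is the simplest earlier proof
known to us. Well-posedness for $s>-\frac12$ was subsequently proved by
Harrop-Griffiths-Killip-Vi\c{s}an \cite{HGKV}.

Our purpose is to prove the following statement using only calculus,
Plancherel's theorem and the contraction principle.

\begin{theorem}\label{T:main}
  Let $-\frac12<s<\frac12$ and $R>0$. There is a constant $C=C(s,R)$
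  such that, for either sign $\sigma$ and every $T>0$, each real
  solution $u\in C([0,T];\cS)$ of \eqref{E:mKdV} with
  $\|u_0\|_{H^s}\leq R$ satisfies
  \[
    \|u\|_{L^\infty_{[0,T]}H^s_x}\leq C\|u_0\|_{H^s}.
  \]
  One may take $C=C_s(1+R)^{2|s|/(1-2r)}$, where $r=\max\{-s,0\}$.
\end{theorem}

This includes the main theorem of \cite{CHT}. The bound itself is
known from \cite{KT,KVZ}, which also treat complex solutions and the
cubic Schr\"odinger equation; our contribution is the proof. We do not
address the auxiliary space-time bounds with which \cite{CHT} goes on
to construct weak solutions.

We work with $v=\sqrt2\,u$, for which the equation reads
\begin{equation}\label{E:v}
  v_t+v_{xxx}+\tfrac32\sigma v^2v_x=0 .
\end{equation}
For each frequency scale $N\geq1$ we define an angle $\theta$ by
\begin{equation}\label{E:theta}
  \theta_x+NS(\theta)=v,\qquad
  S=\begin{cases}\sin&\text{if }\sigma=1,\\
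                 \sinh&\text{if }\sigma=-1.\end{cases}
\end{equation}
The integral of $1-\cos\theta$, respectively $\cosh\theta-1$, is then
conserved, and it measures the $L^2$ mass of $v$ at frequencies
$\lesssim N$.

The algebra behind this is classical. The map \eqref{E:theta} is the
mKdV analogue of Gardner's transform for KdV \cite{MGK}. It and the
evolution equation for $\theta$ go back to work of Nakamura-Hirota
\cite{NH}, Calogero-Degasperis \cite{CD} and Kupershmidt \cite{Ku}.
The idea of deriving low regularity bounds by inverting a transform of
Miura type was used for KdV by Buckmaster-Koch \cite{BK}; see also
Klaus-Koch-Liu \cite{KKL}, where the $L^2$ norm of the Gardner variable
serves as the generating function of the conservation laws. The device
of subtracting the conserved quantities at scales $N$ and $2N$ to
isolate a dyadic block is taken from \cite{KVZ}. We are not aware of an
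earlier use of \eqref{E:theta} for low regularity bounds. None of the
results quoted here is used in the proof.

The paper is arranged as follows. Two linear estimates are recorded in
\S\ref{S:basic}. In \S\ref{S:transform} we solve \eqref{E:theta}, and
in \S\ref{S:energy} we prove the conservation law and sum it over $N$.
A continuity argument and a rescaling finish the proof in
\S\ref{S:proof}.

We close the introduction by explaining why the angle is a convenient
unknown. The function $w=\tan(\theta/2)$, respectively
$w=\tanh(\theta/2)$, solves
\[
  w_x+Nw=\tfrac12v\,(1+\sigma w^2).
\]
This is the Riccati form of the spectral problem for mKdV, and our
conserved quantity equals $2N\int vw\,dx$, the familiar generating
function of the conservation laws \cite{WSK}. In the Riccati equation,
as in the spectral problem, the rough function $v$ \emph{multiplies}
the unknown. Controlling the iterated products is the task of the
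multilinear estimates in \cite{KT} and the operator estimates in
\cite{KVZ}. In \eqref{E:theta}, by contrast, $v$ is only a
\emph{source term}. It enters solely through $(N+\partial_x)^{-1}v$,
which is a bounded function when $v\in H^s$ with $s>-\frac12$. No
product involving a rough function has to be estimated.

\section{Basic estimates}\label{S:basic}

All functions of $x$ are real valued, $\|\cdot\|_p$ is the norm of
$L^p(\R)$, and the Fourier transform is unitary. We fix
$s\in(-\frac12,\frac12)$ and put $r=\max\{-s,0\}$. Implicit constants
depend only on $s$, and $N$ ranges over $1,2,4,\dots$. For $v\in\cS$
let
\[
  h_N=(N+\partial_x)^{-1}v,\qquad
  Q_N(v)=N^2\|h_N\|_2^2=\int m_N(\xi)|\hat v(\xi)|^2\,d\xi,
\]
where $m_N(\xi)=N^2/(N^2+\xi^2)$.

\begin{lemma}\label{L:linear}
  For $v\in\cS$ and all $N$ we have
  \begin{equation}\label{E:Sobolev}
    \|h_N\|_\infty\lesssim\|v\|_{H^s},\qquad
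    N^{2s}\|h_N\|_\infty^2\,Q_N(v)\lesssim N^{2|s|-1}\|v\|_{H^s}^4 .
  \end{equation}
  Moreover,
  \begin{equation}\label{E:norm}
    \|v\|_{H^s}^2\sim Q_1(v)+\sum_NN^{2s}\big(Q_{2N}(v)-Q_N(v)\big).
  \end{equation}
\end{lemma}

\begin{proof}
  Note that $\|v\|_{H^{-r}}\leq\|v\|_{H^s}$ and $0\leq r<\frac12$. By
  Fourier inversion and Cauchy-Schwarz,
  \[
    \|h_N\|_\infty^2
    \leq\|v\|_{H^{-r}}^2\int\frac{(1+\xi^2)^r}{N^2+\xi^2}\,d\xi
    \lesssim N^{2r-1}\|v\|_{H^s}^2 .
  \]
  Since $m_N\leq m_N^r\leq N^{2r}(1+\xi^2)^{-r}$, we also have
  $Q_N(v)\leq N^{2r}\|v\|_{H^s}^2$. As $2s+4r=2|s|$, these two bounds
  give \eqref{E:Sobolev}.

  For \eqref{E:norm} we must show that
  $m_1+\sum_NN^{2s}(m_{2N}-m_N)\sim(1+\xi^2)^s$. Here
  \[
    m_{2N}-m_N=\frac{3N^2\xi^2}{(N^2+\xi^2)(4N^2+\xi^2)}
    \sim\min\Big\{\frac{\xi^2}{N^2},\frac{N^2}{\xi^2}\Big\}.
  \]
  If $|\xi|\leq1$, then $m_1\sim1$ and the sum is nonnegative and
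  bounded. If $|\xi|>1$, then $m_1\leq|\xi|^{2s}$ and the sum is
  comparable to
  \[
    \xi^{-2}\sum_{N\leq|\xi|}N^{2s+2}+\xi^2\sum_{N>|\xi|}N^{2s-2}
    \sim|\xi|^{2s}. \qedhere
  \]
\end{proof}

\section{The transform}\label{S:transform}

With $S$ as in \eqref{E:theta}, set
\[
  g(y)=y-S(y),\qquad F(y)=2\int_0^yS(z)\,dz .
\]
For both signs $S''=-\sigma S$, and for $|y|\leq\frac12$ Taylor's
formula gives
\begin{equation}\label{E:Taylor}
  |g'(y)|\leq y^2\leq\tfrac14,\qquad |g(y)|\leq|y|^3,\qquad
  |F(y)-y^2|\leq y^4 .
\end{equation}
The operator $K=N(N+\partial_x)^{-1}$ is convolution with the
probability density $Ne^{-Nx}\chi_{(0,\infty)}(x)$, so its norm on
$L^2$ and on $L^\infty$ is at most one. Finally, let
\[
  B=\{\theta\in L^2:\ \|\theta\|_\infty\leq\tfrac12\},
\]
which is a closed subset of $L^2$.

\begin{lemma}[Inverting the transform]\label{L:invert}
  Let $v\in\cS$ satisfy $\|h_N\|_\infty\leq\frac14$.
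  \begin{enumerate}
  \item Equation \eqref{E:theta} has a unique solution $\theta\in B$,
    and $\theta\in H^k$ for every $k$.
  \item The energy $E_N(v)=N^2\int F(\theta)\,dx$ satisfies
    \begin{equation}\label{E:compare}
      |E_N(v)-Q_N(v)|\lesssim\|h_N\|_\infty^2\,Q_N(v).
    \end{equation}
  \item If $v\in C^1([0,T];\cS)$ and the hypothesis holds at every
    time, then $t\mapsto\theta(t)$ is differentiable in $L^2$. Its
    derivative belongs to $H^1$ and solves
    \begin{equation}\label{E:L}
      L\theta_t=v_t,\qquad\text{where }L=\partial_x+NS'(\theta).
    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $h=h_N$. For $\theta\in B$, equation \eqref{E:theta} is
  equivalent to
  \begin{equation}\label{E:fixed}
    \theta=h+Kg(\theta).
  \end{equation}

  (1) By \eqref{E:Taylor}, the right side of \eqref{E:fixed} maps $B$
  into itself and is $\frac14$-Lipschitz for the $L^2$ distance. It
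  therefore has a unique fixed point. If $\theta\in H^k\cap L^\infty$,
  then $g(\theta)\in H^k$, and \eqref{E:fixed} gives
  $\theta\in H^{k+1}$. Thus $\theta\in H^k$ for all $k$.

  (2) From \eqref{E:fixed} and \eqref{E:Taylor} we get
  \[
    \|\theta\|_p\leq\tfrac43\|h\|_p\quad(p=2,\infty),\qquad
    \|\theta-h\|_2\leq\|\theta\|_\infty^2\|\theta\|_2 .
  \]
  Consequently
  \begin{align*}
    \Big|\int F(\theta)\,dx-\|h\|_2^2\Big|
    &\leq\int\theta^4\,dx+\|\theta-h\|_2\|\theta+h\|_2\\
    &\lesssim\|h\|_\infty^2\|h\|_2^2 ,
  \end{align*}
  and we multiply by $N^2$.

  (3) Fix $t$ and write $\Delta f=(f(t')-f(t))/(t'-t)$. By
  \eqref{E:fixed},
  \[
    \Delta\theta=\Delta h+K(b\,\Delta\theta),\qquad
    b=\int_0^1g'\big((1-\rho)\theta(t)+\rho\,\theta(t')\big)\,d\rho,
  \]
  and $|b|\leq\frac14$. Hence
  $\|\Delta\theta\|_\infty\leq\frac43\|\Delta h\|_\infty$, which stays
  bounded as $t'\to t$. It follows that $b\to g'(\theta(t))$
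  uniformly. Since $f\mapsto K(bf)$ has norm at most $\frac14$ on
  $L^2$, the quotient $\Delta\theta=(1-Kb)^{-1}\Delta h$ converges in
  $L^2$. Its limit satisfies $\theta_t=h_t+K(g'(\theta)\theta_t)$, and
  so lies in $H^1$. Applying $N+\partial_x$ gives \eqref{E:L}.
\end{proof}

\section{Energy bound}\label{S:energy}

The structure of the equation enters only through the next lemma.
Observe that a solution $v\in C([0,T];\cS)$ of \eqref{E:v}
automatically belongs to $C^1([0,T];\cS)$.

\begin{lemma}[Conservation law]\label{L:conservation}
  Let $v\in C([0,T];\cS)$ solve \eqref{E:v}, and suppose that
  $\|h_N(t)\|_\infty\leq\frac14$ on $[0,T]$. Then $E_N(v(t))$ is
  constant.
\end{lemma}

\begin{proof}
  We abbreviate $S(\theta)$ and $S'(\theta)$ to $S$ and $S'$, and put
  $W=3S\theta_x\theta_{xx}+S'\theta_x^3$. Differentiating
  $v=\theta_x+NS$ three times and using $S''=-\sigma S$, we find
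  \[
    v_{xxx}=L\theta_{xxx}-\sigma NW .
  \]
  On the other hand, expanding in powers of $N$,
  \begin{align*}
    \tfrac32v^2v_x
    &=\tfrac32(\theta_x+NS)^2(\theta_{xx}+NS'\theta_x)\\
    &=\tfrac12(\theta_x^3)_x+N\big(\tfrac12S'\theta_x^3+W\big)
      +\tfrac32N^2(S^2\theta_x)_x+\tfrac32N^3S'S^2\theta_x\\
    &=L\big(\tfrac12\theta_x^3+\tfrac32N^2S^2\theta_x\big)+NW .
  \end{align*}
  The terms with $W$ cancel in \eqref{E:v}. Together with
  \eqref{E:L}, this shows that $Lf=0$ for the $H^1$ function
  \[
    f=\theta_t+\theta_{xxx}+\tfrac12\sigma\theta_x^3
      +\tfrac32\sigma N^2S^2\theta_x .
  \]
  Since $S'\geq\frac34$ by \eqref{E:Taylor}, we have
  $0=\int fLf\,dx\geq\frac34N\|f\|_2^2$. Thus $f=0$, and therefore
  \[
    S\theta_t=-\partial_x\Big(S\theta_{xx}-\tfrac12S'\theta_x^2
      +\tfrac32\sigma N^2\int_0^\theta S(y)^3\,dy\Big).
  \]
  The expression in parentheses vanishes as $x\to\pm\infty$, by
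  Lemma \ref{L:invert}(1). Because $\theta$ is differentiable in $L^2$
  and $F''$ is bounded on $[-\frac12,\frac12]$, we may differentiate
  under the integral to obtain
  \[
    \frac{d}{dt}\int F(\theta)\,dx=2\int S\theta_t\,dx=0 . \qedhere
  \]
\end{proof}

\begin{proposition}[Energy bound]\label{P:energy}
  There are $\delta>0$ and $C_0\geq1$, depending only on $s$, with the
  following property. If $v\in C([0,T];\cS)$ solves \eqref{E:v} and
  $A=\|v\|_{L^\infty_{[0,T]}H^s}$ is at most $\delta$, then
  $A\leq C_0\|v(0)\|_{H^s}$.
\end{proposition}

\begin{proof}
  If $\delta$ is small, the first bound in \eqref{E:Sobolev} gives
  $\|h_N(t)\|_\infty\leq\frac14$ for all $N$ and all $t\in[0,T]$. Fix
  $t$ and let $D_N=Q_N(v(t))-Q_N(v(0))$. Since $E_N$ is conserved,
  \eqref{E:compare} and the second bound in \eqref{E:Sobolev} yield
  \[
    N^{2s}|D_N|\lesssim N^{2|s|-1}A^4 .
  \]
  This is summable in $N$ because $|s|<\frac12$. Using \eqref{E:norm}
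  at times $t$ and $0$, we conclude that
  \begin{align*}
    \|v(t)\|_{H^s}^2
    &\lesssim\|v(0)\|_{H^s}^2+|D_1|
      +\sum_NN^{2s}\big(|D_{2N}|+|D_N|\big)\\
    &\lesssim\|v(0)\|_{H^s}^2+A^4 .
  \end{align*}
  Hence $A^2\lesssim\|v(0)\|_{H^s}^2+\delta^2A^2$, and the last term is
  absorbed once $\delta$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We begin with small data. Let $\varepsilon=\delta/(2C_0)$.

\begin{proposition}\label{P:small}
  If $v\in C([0,T];\cS)$ solves \eqref{E:v} and
  $\|v(0)\|_{H^s}\leq\varepsilon$, then
  \[
    \|v\|_{L^\infty_{[0,T]}H^s}\leq C_0\|v(0)\|_{H^s}.
  \]
\end{proposition}

\begin{proof}
  The function $A(\tau)=\sup_{0\leq t\leq\tau}\|v(t)\|_{H^s}$ is
  continuous, and $A(0)\leq\delta/2$. By Proposition \ref{P:energy} on
  $[0,\tau]$, the bound $A(\tau)\leq\delta$ implies
  $A(\tau)\leq C_0\varepsilon=\delta/2$. So $A$ never reaches
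  $\delta$, and Proposition \ref{P:energy} applies on all of $[0,T]$.
\end{proof}

Now let $u$ be as in Theorem \ref{T:main}, and let $v=\sqrt2\,u$. For
$0<\lambda\leq1$ and $\phi\in\cS$ put
$\phi_\lambda(x)=\lambda\phi(\lambda x)$. Then
\[
  \|\phi_\lambda\|_{H^s}^2
  =\lambda\int(1+\lambda^2\xi^2)^s|\hat\phi(\xi)|^2\,d\xi .
\]
Since $\lambda^2(1+\xi^2)\leq1+\lambda^2\xi^2\leq1+\xi^2$, it follows
that
\begin{equation}\label{E:scaling}
  \lambda^{\frac12-r+|s|}\|\phi\|_{H^s}\leq\|\phi_\lambda\|_{H^s}
  \leq\lambda^{\frac12-r}\|\phi\|_{H^s}.
\end{equation}
Choose $\lambda$ so that
$\lambda^{\frac12-r}=\min\{1,\varepsilon/(\sqrt2R)\}$. The function
$\lambda v(\lambda x,\lambda^3t)$ solves \eqref{E:v} on
$[0,\lambda^{-3}T]$, and by \eqref{E:scaling} its initial value has
$H^s$ norm at most $\varepsilon$. We apply Proposition \ref{P:small} to
it and use both sides of \eqref{E:scaling} to return to $u$. This gives
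\[
  \|u\|_{L^\infty_{[0,T]}H^s}\leq C_0\lambda^{-|s|}\|u_0\|_{H^s}
  \lesssim(1+R)^{\frac{2|s|}{1-2r}}\|u_0\|_{H^s},
\]
which proves the theorem. \qed

\end{document}
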